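\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Regularity for the fully nonlocal two-phase free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study minimizers of the sum of an $H^s$ energy and the fractional or classical perimeter of the positivity set. Their continuity was left open by Dipierro, Savin and Valdinoci, and has been known for the fractional perimeter only under a sign condition.

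We prove H\"older continuity and density estimates with no sign condition, for all values of the two exponents. The free boundary is $C^{1,\alpha}$ outside a set of dimension at most $n-3$, or $n-8$ for the classical perimeter. Away from this set the minimizer is $C^s$, which is optimal.

For the classical perimeter, a linear $C^s$ estimate holds up to dimension seven. We show that it fails from dimension eight on if $s$ is small.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a free boundary problem in which a fractional Dirichlet energy competes with the perimeter of the positivity set. The model, with a fractional perimeter, was introduced by Dipierro, Savin and Valdinoci \cite{DSV}. They proved a monotonicity formula, constructed blow-up cones for minimizers that are assumed to be H\"older continuous, and asked whether minimizers are continuous and what their optimal regularity is. The first question was answered in \cite{DV} for nonnegative minimizers. The sign-changing case and the optimal exponent were posed again as open problems in \cite[Section 3]{DKV2}.

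Here we settle the sign-changing case, prove the partial regularity of the free boundary, and find the optimal exponent at all regular points. In low dimension there are no other points.
\medskip

We fix $n\ge2$, $s\in(0,1)$, $\sigma\in(0,1]$ and a bounded open set $\Omega\subset\R^n$. Let
$$\D(u,\Omega):=\iint_{\R^{2n}\setminus(\Omega^c)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy .$$
We denote by $\Per_1=\Per$ the classical perimeter and, for $\sigma<1$, we set as in \cite{CRS}
$$\Per_\sigma(E,\Omega):=L(E\cap\Omega,E^c)+L(E\setminus\Omega,\Omega\setminus E),\qquad L(A,B):=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+\sigma}}.$$
Following \cite{DKV}, we let the perimeter enter through a function $\Phi\in C^1([0,+\infty))$. We assume that $0<\lambda\le\Phi'\le\Lambda$ and consider
$$\mathcal E_\Omega(u,E):=\D(u,\Omega)+\Phi\big(\Per_\sigma(E,\Omega)\big).$$
The problem of \cite{DSV} is the case $\Phi(t)=t$, $\sigma<1$.

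A pair $(u,E)$ is \emph{admissible} if its energy is finite, $u\ge0$ a.e.\ in $E\cap\Omega$ and $u\le0$ a.e.\ in $\Omega\setminus E$. A \emph{competitor} in $\Omega$ is an admissible pair that agrees with $(u,E)$ outside a compact subset of $\Omega$. An admissible pair is \emph{minimal} in $\Omega$ if no competitor has smaller energy. As usual, $\partial E$ is the set of points $z$ such that $0<|E\cap B_r(z)|<|B_r|$ for all $r>0$. We measure the size of $u$ by
$$T(u;x,r):=r^{2s}\int_{\R^n}\frac{|u(y)|}{(r+|x-y|)^{n+2s}}\,dy,\qquad T(u):=T(u;0,1).$$
These quantities are finite for admissible pairs. Constants depending only on $n,s,\sigma,\lambda,\Lambda$ are called universal.

\begin{theorem}[Continuity and density estimates]\label{T1}
There are universal constants $\gamma,c,C>0$ with the following property. If $(u,E)$ is a minimal pair in $\Omega\supseteq B_1$, then
\begin{equation}\label{H1}
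\|u\|_{C^\gamma(B_{1/2})}\le C\,T(u),
\end{equation}
and, when $\sigma<2s$,
\begin{equation}\label{H2}
\|u\|_{C^{s-\sigma/2}(B_{1/2})}\le C\,\big(1+T(u)\big).
\end{equation}
Moreover, if $z\in\partial E\cap B_{3/4}$ and $0<r\le r_0:=\frac1{16}(1+T(u))^{-2/\sigma}$, then
\begin{equation}\label{DE}
\min\big\{|B_r(z)\cap E|,\ |B_r(z)\setminus E|\big\}\ge c\,r^n .
\end{equation}
\end{theorem}

For $u\ge0$, $\sigma<1$ and $\Phi(t)=t$, the $C^{s-\sigma/2}$ regularity and the density estimates are the results of \cite{DV}. When $\D$ is the classical Dirichlet integral, the two-phase theory is in \cite{ACKS} for $\sigma=1$ and in \cite{CSV} for $\sigma<1$. Both papers rely on the monotonicity formula of \cite{ACF}. Our proof of Theorem \ref{T1} uses no monotonicity formula.

Next, let $\Sigma=\Sigma(E)$ be the set of points of $\partial E\cap\Omega$ near which $E$ is not the epigraph of a $C^{1,\alpha}$ function. Here $\alpha=\alpha(n,\sigma)>0$ is the exponent of Theorem \ref{FL} below.

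\begin{theorem}[Regularity of the free boundary]\label{T2}
Let $(u,E)$ be a minimal pair in $\Omega$. Then $u\in C^s_{\rm loc}(\Omega\setminus\Sigma)$, and the following hold.
\begin{itemize}
\item[(i)] If $\sigma<1$, then $\Sigma=\varnothing$ for $n=2$, and $\dim_{\mathcal H}\Sigma\le n-3$ for $n\ge3$.
\item[(ii)] If $\sigma=1$, then $\Sigma=\varnothing$ for $n\le7$, and $\dim_{\mathcal H}\Sigma\le n-8$ for $n\ge8$. Also, for every $z\in\partial E\cap\Omega$, the functions $r^{1/2-s}u(z+r\,\cdot)$ tend to zero locally uniformly as $r\to0$.
\end{itemize}
\end{theorem}

The bound in (i) is the one proved in \cite{CRS,SV} for nonlocal minimal surfaces, which correspond to $u\equiv0$. As far as we know, (i) is new even for $u\ge0$. The bound in (ii) is sharp, by the Simons cone. For $\sigma=1$, free boundary regularity was obtained in \cite[Chapter 6]{Lom} in the range $s<1/2$, where the perimeter dominates at small scales.

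The exponent $s$ cannot be increased. Indeed, if $u\ge0$ in $\R^n$ and $u\not\equiv0$, then $u$ is positive and $s$-harmonic inside $E\cap\Omega$. The subsolution in \cite[Section 2]{RS} then gives $u\ge c\dist(\cdot,E^c)^s$ near every regular point. Such pairs, with nonempty free boundary, arise from the construction in Section \ref{S52} with a halfspace in place of the cone.

For the classical Dirichlet integral and perimeter, minimizers are Lipschitz in every dimension \cite{ACKS}. In our problem, the corresponding estimate depends on the dimension.

\begin{theorem}[The $C^s$ estimate and a counterexample]\label{T3}
Let $\Phi(t)=t$.
\begin{itemize}
\item[(i)] Assume that $n=2$, or that $\sigma=1$ and $n\le7$. Then every minimal pair in $B_1$ satisfies $\|u\|_{C^s(B_{1/2})}\le C\,T(u)$, with $C$ universal.
\item[(ii)] Assume that $\sigma=1$ and $n\ge8$. There is $s_0(n)>0$ such that, if $s<s_0$, there are minimal pairs $(u_\e,E_\e)$ in $B_1$ with $0\le u_\e\le\e$ in $\R^n$ and $\e^{-1}\|u_\e\|_{C^s(B_{1/2})}\to+\infty$ as $\e\to0$.
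\end{itemize}
\end{theorem}

We do not determine the best exponent at singular points. In particular, (ii) disproves the estimate in (i), but does not exhibit a single minimizer that is not $C^s$.
\medskip

Our method comes from the paper of Dipierro, Karakhanyan and Valdinoci \cite{DKV} on the classical Dirichlet integral. There minimality is lost in subdomains, and one works at each scale by \emph{enlarging} $E$. One adds a ball to $E$ and replaces $u$ by a harmonic function. By subadditivity and the Lipschitz bound on $\Phi$, this costs at most a multiple of the perimeter of the ball. The growth rate so obtained is exactly what a De Giorgi iteration for the volume requires.

This comparison needs $u\ge0$. When $u$ changes sign, the positivity set of the replacement $h$ has no controlled perimeter. We add to $E$ a suitable level set of $h/b$ instead, where $b$ is an $s$-harmonic function that blows up at the boundary of the ball, and we replace $u$ by $\max\{u,h-tb\}$. The cost is again bounded, however large $u$ is. Finally, the coefficient $\Phi'(\Per_\sigma(E,\Omega))$, which appears in the free boundary condition of \cite{DKV}, is the one seen by our blow-up limits.
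\medskip

Section \ref{S2} collects some consequences of minimality. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminaries}\label{S2}

We write $\beta:=s-\sigma/2$, which may be nonpositive, and $K(x):=|x|^{-n-2s}$. Let $\varphi\in H^s(\R^n)$ have compact support, and let $f$ be of class $H^s$ near this support, with $T(f)<+\infty$. We set
$$\langle f,\varphi\rangle:=\iint\big(f(x)-f(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x-y)\,dx\,dy=\int\varphi\,\LL f,$$
where $\LL f(x):=2\,{\rm P.V.}\int(f(x)-f(y))K(x-y)\,dy$. We call $f$ $s$-subharmonic if $\LL f\le0$ weakly. Pointwise algebra gives, for a cutoff function $\eta$,
\begin{gather}
\langle g,g^+\rangle\ge\langle g^+,g^+\rangle,\label{A1}\\
\langle\eta f,\eta f\rangle=\langle f,\eta^2f\rangle+\iint f(x)f(y)\big(\eta(x)-\eta(y)\big)^2K(x-y)\,dx\,dy.\label{A2}
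\end{gather}
If $r\le R$ and $|x-x'|\le R$, then
\begin{equation}\label{TT}
T(f;x',r)\le C(R/r)^n\,T(f;x,R),\qquad T(f;x,R)\le (R/r)^{2s}\,T(f;x,r).
\end{equation}
We also recall the mean value inequality \cite[Section 2]{Sil}. There is a positive continuous probability density $\Gamma(y)\le C(1+|y|)^{-n-2s}$ such that, if $f$ is $s$-subharmonic near $\overline{B_r(x)}$, its upper semicontinuous representative satisfies
\begin{equation}\label{MV}
f(x)\le\int f(x+ry)\,\Gamma(y)\,dy.
\end{equation}

We say that $(u,E)$ is \emph{quasi-minimal} in $\Omega$, with constants $\lambda,\Lambda$, if every competitor $(v,F)$ satisfies
\begin{equation}\label{Q}
\D(u,\Omega)-\D(v,\Omega)\le\max\{\lambda t,\Lambda t\},\qquad t:=\Per_\sigma(F,\Omega)-\Per_\sigma(E,\Omega).
\end{equation}
Minimal pairs are quasi-minimal. The two differences in \eqref{Q} do not depend on the open set containing the perturbation, so quasi-minimality passes to subdomains, and we often omit the domain. It is also preserved by $(u,E)\mapsto(-u,E^c)$ and by the rescalings
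$$u_{z,r}(x):=r^{-\beta}u(z+rx),\qquad E_{z,r}:=(E-z)/r.$$
Notice that $T(u_{z,r})=r^{-\beta}T(u;z,r)$. In the rest of this section, $(u,E)$ is quasi-minimal in $B_4$. By convexity,
\begin{equation}\label{VI}
\langle u,v-u\rangle\ge0\quad\text{whenever $(v,E)$ is a competitor.}
\end{equation}

\begin{lemma}\label{SUB}
The functions $u^\pm$ are $s$-subharmonic in $B_4$, and $\sup_{B_3}u^\pm\le CT(u^\pm)$. If $\partial E\cap B_4=\varnothing$, then $\|u\|_{C^s(B_1)}\le CT(u)$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in H^s$ have compact support in $B_4$, and let $t>0$. Put $w:=\min\{u^+,t\varphi\}$ and $\zeta:=t\varphi-w=(t\varphi-u^+)^+$. By \eqref{VI} we have $\langle u,w\rangle\le0$. Since $wu^-=0$, also $\langle u^-,w\rangle\le0$. Hence $\langle u^+,w\rangle\le0$ and, by \eqref{A1},
$$t\langle u^+,\varphi\rangle\le\langle u^+,\zeta\rangle\le t\langle\varphi,\zeta\rangle-\langle\zeta,\zeta\rangle\le\tfrac{t^2}4\langle\varphi,\varphi\rangle.$$
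We divide by $t$ and let $t\to0$ to get $\LL u^+\le0$. The bound follows from \eqref{MV}, and $u^-$ is treated by symmetry.

If $B_4\subseteq E$ up to a null set, then \eqref{VI} gives $0\le\LL u\le-\LL u^-\le CT(u)$ in $B_3$. The last claim follows from the interior estimates for $\LL$ with bounded right-hand side \cite[Section 2]{Sil}. The case $B_4\subseteq E^c$ is symmetric.
\end{proof}

The interaction between the phases has a useful sign: a much larger phase pushes the other one away. A related separation effect was found in \cite{Allen} for the thin two-phase problem.

\begin{lemma}\label{DOM}
There is a universal $C_0$ such that, if $\int_{B_1}u^+\ge C_0T(u^-)$, then $u\ge0$ a.e.\ in $B_1$.
\end{lemma}

\begin{proof}
Let $m:=\sup_{B_3}u^-\le CT(u^-)$. Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ in $B_1$ and $\zeta=1$ outside $B_2$. Set $g:=u^-\chi_{B_3}-m\zeta$ and $w:=g^+$. Then $w$ vanishes outside $B_2$ and $0\le w\le u^-$, so $(u+w,E)$ is a competitor. By \eqref{VI},
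$$\langle u^-,w\rangle\le\langle u^+,w\rangle=-2\iint w(x)u^+(y)K(x-y)\,dx\,dy\le-c\int_{B_1}u^+\int w.$$
Also, $\LL(g-u^-)\le CT(u^-)$ in $B_2$. Therefore
$$\langle w,w\rangle\le\langle g,w\rangle\le\Big(CT(u^-)-c\int_{B_1}u^+\Big)\int w\le0$$
if $C_0$ is large. So $w=0$, and $w=u^-$ in $B_1$.
\end{proof}

We now estimate the cost of cutting off $u$. Let $f$ be $u$ or $u^+$, and let $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$. By \eqref{VI} we have $\langle u,\eta f\rangle=\langle u,\eta^2f\rangle=0$. Hence $\langle f,\eta^2f\rangle\le0$, since $\langle u^-,\eta^2u^+\rangle\le0$. Using \eqref{A2} and Lemma \ref{SUB}, we find
\begin{equation}\label{CUT}
\D(u-\eta f)-\D(u)=\langle\eta f,\eta f\rangle\le C\big(1+\|\nabla\eta\|_\infty^2\big)\,T(f)\int_{\operatorname{supp}\eta}|f|.
\end{equation}
If $\eta=1$ in $B_1$, then $u-\eta u$ is compatible with any modification of $E$ in $B_1$. Thus
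\begin{equation}\label{AM}
\Per_\sigma(E,B_4)\le\Per_\sigma(F,B_4)+CT(u)^2\quad\text{whenever }E\Delta F\subseteq B_1.
\end{equation}
The choice $F=E\cup B_1$ gives
\begin{equation}\label{PB}
\Per_\sigma(E,B_1)\le C\big(1+T(u)^2\big).
\end{equation}

The next lemma is the volume iteration of \cite{CSV,DKV}, with \eqref{CUT} as the energy estimate.

\begin{lemma}\label{DEN}
Let $M:=T(u^+)\sup_{B_1}u^+$. There is a universal $\delta_0>0$ such that, if $|E\cap B_1|\le\delta_0(1+M)^{-n/\sigma}$, then $|E\cap B_{1/2}|=0$.
\end{lemma}

\begin{proof}
Let $V(r):=|E\cap B_r|$ and $r_k:=\frac12+2^{-k}$ for $k\ge1$. For $r\in(r_{k+1},r_{k+1}+2^{-k-2})$, choose $\eta$ supported in $B_{r_k}$, with $\eta=1$ in $B_r$ and $|\nabla\eta|\le C2^k$. The pair $(u-\eta u^+,E\setminus B_r)$ is a competitor. Since $u^+=0$ a.e.\ in $B_4\setminus E$, \eqref{Q} and \eqref{CUT} give
$$\Per_\sigma(E)-\Per_\sigma(E\setminus B_r)\le C4^kMV(r_k).$$
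For a.e.\ $r$ we have
$$\Per_\sigma(E\cap B_r,\R^n)\le\Per_\sigma(E)-\Per_\sigma(E\setminus B_r)+2I(r),$$
where $I(r):=V'(r)$ if $\sigma=1$, and
$$I(r):=L(E\cap B_r,B_r^c)\le C\int_0^rV'(\rho)(r-\rho)^{-\sigma}\,d\rho\qquad\text{if }\sigma<1.$$
In both cases $\int_0^{r_k}I\le CV(r_k)$. We apply the classical or fractional isoperimetric inequality to $E\cap B_r$ and integrate in $r$, obtaining
$$V(r_{k+1})^{1-\sigma/n}\le C4^k(1+M)V(r_k).$$
So $Y_k:=(1+M)^{n/\sigma}V(r_k)$ satisfies $Y_{k+1}^{1-\sigma/n}\le C4^kY_k$, and $Y_k\to0$ if $Y_1$ is universally small.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We prove the theorem for all pairs that are quasi-minimal in $B_1$.

\subsection{A harmonic replacement for two phases}

\begin{lemma}\label{APP}
Let $(u,E)$ be quasi-minimal in $B_4$. Let $h$ be the $s$-harmonic function in $B_1$ given by the Poisson integral of $u$, with $h=u$ outside $B_1$. For every $\e\in(0,1)$ there is $C_\e$, depending only on $\e$ and universal constants, such that
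$$\int_{B_1}|u-h|\le\e\,T(u)+C_\e.$$
\end{lemma}

\begin{proof}
We may assume that $T:=T(u)>0$. By Lemma \ref{SUB} and the Poisson formula, $|u|+|h|\le CT$ in $B_1$, and $|\nabla h|\le C_\rho T$ in $B_\rho$ for each $\rho<1$. Let
$$b(x):=(1-|x|^2)^{s-1}\ \text{ in }B_1,\qquad b:=0\ \text{ outside }B_1.$$
This function is integrable and $s$-harmonic in $B_1$; it is a multiple of the average of the Martin kernels of the ball \cite{Bog}. For $t\in[\e T,2\e T]$ we put
$$\psi_t:=h-tb,\qquad G_t:=\{\psi_t>0\}\cap B_1=\{x\in B_1:\ h/b>t\}.$$
Since $b$ blows up at $\partial B_1$, there is $\rho=\rho(\e)<1$ such that $\psi_t<\min\{u,0\}$ in $B_1\setminus B_\rho$. By the coarea formula,
$$\int_{\e T}^{2\e T}\Per(G_t,\R^n)\,dt\le\int_{B_\rho}|\nabla(h/b)|\le C_\e T.$$
We fix $t$ with $\Per(G_t,\R^n)\le C_\e$. Then also $\Per_\sigma(G_t,\R^n)\le C(\Per(G_t,\R^n)+|G_t|)\le C_\e$.

The function $w:=(\psi_t-u)^+$ belongs to $H^s(\R^n)$ and vanishes outside $B_\rho$. The function $u+w=\max\{u,\psi_t\}$ is nonnegative in $(E\cup G_t)\cap B_4$ and nonpositive in the rest of $B_4$. So $(u+w,E\cup G_t)$ is a competitor. By \eqref{Q} and the subadditivity of the perimeter,
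$$-2\langle u,w\rangle-\langle w,w\rangle=\D(u)-\D(u+w)\le\Lambda\Per_\sigma(G_t,\R^n)\le C_\e.$$
Since $\langle\psi_t,w\rangle=0$, inequality \eqref{A1} gives $-\langle u,w\rangle=\langle\psi_t-u,w\rangle\ge\langle w,w\rangle$. Hence $\langle w,w\rangle\le C_\e$, and $\int w\le C_\e$ by the Poincar\'e inequality. It follows that
$$\int_{B_1}(h-u)^+\le\int w+t\int b\le C_\e+C\e T.$$
We repeat the argument for $(-u,E^c)$ and rename $\e$.
\end{proof}

\subsection{Decay of large solutions}

The following step is in the spirit of the dichotomy of \cite{DS}.

\begin{proposition}\label{DEC}
There are universal constants $\theta\in(0,1)$ and $M_1$ with the following property. If $(u,E)$ is quasi-minimal in $B_4$, $0\in\partial E$ and $T(u)\ge M_1$, then $T(u_{0,\theta})\le\theta^{\sigma/2}T(u)$.
\end{proposition}

\begin{proof}
Let $T:=T(u)$, let $h$ be as in Lemma \ref{APP}, and put $a:=h(0)$. Fix $\kappa\in(s,\min\{1,2s\})$. Since $|h(y)-a|\le CT|y|^\kappa$ in $B_{1/2}$, we have $T(h-a;0,\theta)\le C\theta^\kappa T$. We use Lemma \ref{APP} with $\e:=\theta^{n+\kappa}$ and set $M_1:=C_\e/\e$. Then $T(u-h;0,\theta)\le2\theta^\kappa T$, so
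$$T(u-a;0,\theta)\le\omega:=C_1\theta^\kappa T,$$
with $C_1$ independent of $\theta$.

We claim that $|a|\le N\omega$, for a universal $N$ independent of $\theta$. If not, by symmetry we may assume that $a>N\omega$. Let $(\tilde u,\tilde E):=(u_{0,\theta},E_{0,\theta})$ and $\tilde a:=\theta^{-\beta}a$. Then $T(\tilde u-\tilde a)\le\tilde a/N$, which implies
$$T(\tilde u^-)\le\frac{\tilde a}N,\qquad\int_{B_1}\tilde u^+\ge\Big(|B_1|-\frac CN\Big)\tilde a,\qquad|B_1\setminus\tilde E|\le\frac CN.$$
For large $N$, Lemma \ref{DOM} gives $\tilde u^-=0$ in $B_1$. So Lemma \ref{DEN} applies to $(-\tilde u,\tilde E^c)$ with $M=0$, and yields $|B_{1/2}\setminus\tilde E|=0$. This contradicts $0\in\partial E$ and proves the claim.

Therefore $T(u;0,\theta)\le C\theta^\kappa T\le\theta^sT$ if $\theta$ is small. This is the desired estimate, since $s-\beta=\sigma/2$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T1}}

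Let $T:=T(u)$ and $z\in\partial E\cap B_{3/4}$. Put $a_k:=T(u_{z,\theta^k/16})$, so that $a_0\le CT$. If $a_k\ge M_1$, then $a_{k+1}\le\theta^{\sigma/2}a_k$. Otherwise $a_{k+1}\le CM_1$, by \eqref{TT}. Hence $a_k\le C+\theta^{k\sigma/2}a_0$, that is,
\begin{equation}\label{GR}
T(u;z,r)\le C\big(r^\beta+r^sT\big)\qquad\text{for }r\le\tfrac1{16}.
\end{equation}
In particular, for a universal $M_0$,
\begin{equation}\label{M0}
T(u_{z,r})\le M_0\qquad\text{for }r\le r_0.
\end{equation}
Lemma \ref{DEN}, applied to $(u_{z,r},E_{z,r})$ and to $(-u_{z,r},E_{z,r}^c)$, now gives \eqref{DE}.

Next we show that, for a universal $\gamma\in(0,s]$,
\begin{equation}\label{GR2}
T(u;z,r)\le Cr^\gamma T\qquad\text{for }r\le\tfrac1{16}.
\end{equation}
For $r\ge r_0$ this holds even with exponent $s$, by \eqref{GR} if $T\ge1$ and by \eqref{TT} if $T<1$. For smaller radii, let $f:=(u_{z,r_0})^\pm$. By \eqref{DE}, we have $|\{f=0\}\cap B_r|\ge cr^n$ for $r\le1$. So, if $\gamma$ is universally small, $r\le1/2$ and $x\in B_r$,
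$$\int_{\{y:\ f(x+ry)>0\}}(1+|y|)^\gamma\,\Gamma(y)\,dy\le1-c.$$
For $\e>0$, let $S:=\sup_{\e\le r\le3}r^{-\gamma}\sup_{B_r}f$, which is finite. By \eqref{MV},
$$\sup_{B_r}f\le(1-c)Sr^\gamma+Cr^{2s}T(f)\qquad\text{for }\e\le r\le\tfrac12.$$
The radii in $[1/2,3]$ are covered by Lemma \ref{SUB}, so $S\le CT(f)$, uniformly in $\e$. Hence $T(f;0,r)\le Cr^\gamma T(f)$ for $r\le1$, and \eqref{GR2} follows.

Estimates \eqref{H1} and \eqref{H2} are consequences of \eqref{GR2}, \eqref{GR} and the next lemma.

\begin{lemma}\label{HOL}
Let $(u,E)$ be quasi-minimal in $B_1$ and let $\kappa\in(0,s]$. Suppose that $T(u;z,r)\le Ar^\kappa$ for all $z\in\partial E\cap B_{3/4}$ and $r\le1/16$. Then $u$ vanishes on $\partial E\cap B_{1/2}$ and $\|u\|_{C^\kappa(B_{1/2})}\le C(A+T(u))$.
\end{lemma}

\begin{proof}
Lemma \ref{SUB} gives $|u|\le CAr^\kappa$ a.e.\ in $B_r(z)$, so $u=0$ a.e.\ on $\partial E\cap B_{1/2}$. For $x\in B_{1/2}\setminus\partial E$, let $d:=\min\{\dist(x,\partial E),1/16\}$ and $A':=A+T(u)$. By \eqref{TT}, $T(u;x,d/4)\le CA'd^\kappa$. Lemma \ref{SUB}, at scale $d/4$, gives
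$$|u(x)|\le CA'd^\kappa,\qquad[u]_{C^s(B_{d/4}(x))}\le CA'd^{\kappa-s}.$$
To estimate $|u(x)-u(x')|$, we use the second bound if $|x-x'|<d/4$, and the first bound at both points otherwise.
\end{proof}

By \eqref{DE}, the free boundary has measure zero. From now on we take $u$ continuous and $E$ open in the domain of quasi-minimality.

\section{Proof of Theorem \ref{T2}}\label{S4}

\subsection{Flat points}

We say that $E$ is $\e$-flat in $B_r(z)$ if, for some unit vector $e$,
$$\{(x-z)\cdot e>\e r\}\subseteq E\subseteq\{(x-z)\cdot e>-\e r\}\qquad\text{in }B_r(z).$$
We use the regularity theorem for almost minimal boundaries in the following form. It is due to Tamanini \cite{Tam} for $\sigma=1$. For $\sigma<1$ it is due to Caputo and Guillen \cite[Theorem 1.1 and the remarks in Section 2]{CG}, who extended \cite{CRS}.

\begin{theorem}\label{FL}
There are $\tau,\alpha\in(0,1)$ and $C$, depending only on $n$ and $\sigma$, with the following property. Suppose that
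$$\Per_\sigma(E,B_r(z))\le\Per_\sigma(F,B_r(z))+r^{n-\sigma/2}$$
whenever $z\in\partial E$ and $E\Delta F\Subset B_r(z)\subseteq B_1$. If $0\in\partial E$ and $E$ is $\tau$-flat in $B_1$, then in suitable coordinates $E=\{x_n>g(x')\}$ in $B_{1/2}$, with $\|g\|_{C^{1,\alpha}}\le C$.
\end{theorem}

This does not apply directly, because \eqref{AM} and \eqref{M0} only give an error of order $r^{n-\sigma}$. We gain the missing power from a barrier.

\begin{lemma}\label{BAR}
Let $(u,E)$ be quasi-minimal in $B_4$. Suppose that
$$\{x_n>g(x')+\e\}\subseteq E\subseteq\{x_n>g(x')-\e\}\qquad\text{in }B_{1/4},$$
where $\e\ge0$, $g(0)=0$ and $\|g\|_{C^{1,\alpha}}\le A$. Then $T(u;0,r)\le C_A(r+\e)^s\,T(u)$ for $r\le1$.
\end{lemma}

\begin{proof}
In $B_{1/4}$, the function $u^+$ is continuous, $s$-subharmonic, bounded by $CT(u)$, and zero outside a $C^{1,\alpha}$ domain. Such domains carry a supersolution comparable to the $s$-th power of the distance to the complement \cite[Section 2]{RS}. Comparison gives $u^+\le C_AT(u)(x_n-g(x')+\e)_+^s$ in $B_{1/8}$. Arguing in the same way for $u^-$, we get $|u(x)|\le C_AT(u)(|x|+\e)^s$ in $B_{1/8}$. It remains to integrate.
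\end{proof}

\begin{lemma}\label{STEP}
There are universal $\theta_1,\delta\in(0,1/4)$ with the following property. Let $(u,E)$ be quasi-minimal in $B_{1/\delta}$, with $0\in\partial E$ and $T(u)\le\delta$. If $E$ is $\tau$-flat in $B_1$, then $E$ is $\tau$-flat in $B_{\theta_1}$ and $T(u_{0,\theta_1})\le\theta_1^{\sigma/4}T(u)$.
\end{lemma}

\begin{proof}
Fix $\theta_1$ and consider pairs $(u_k,E_k)$ satisfying the assumptions with $\delta=1/k$. By \eqref{TT}, $T(u_k;0,R)\to0$ for every $R$. By \eqref{PB}, a subsequence of $E_k$ converges in $L^1_{\rm loc}(\R^n)$ to a set $E_0$. The error in \eqref{AM} tends to zero at every fixed scale. Hence $E_0$ minimizes $\Per_\sigma$ in every ball, by the usual cut-and-paste argument, recalled in \eqref{CP} below. By \eqref{DE}, the boundaries converge locally in the Hausdorff sense.

Thus $0\in\partial E_0$ and $E_0$ is $\tau$-flat in $B_1$, so Theorem \ref{FL} applies to $E_0$. For large $k$, the set $E_k$ satisfies the assumption of Lemma \ref{BAR} with $\e=\theta_1^2$ and a universal $A$. Consequently $E_k$ is $C\theta_1^\alpha$-flat in $B_{\theta_1}$, and $T((u_k)_{0,\theta_1})\le C\theta_1^{\sigma/2}T(u_k)$. If $\theta_1$ is universally small, the conclusion holds for large $k$ along this subsequence. So there is no sequence of counterexamples.
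\end{proof}

\begin{proposition}\label{EPS}
There are universal $\e_0,\rho_0>0$ with the following property. Let $(u,E)$ be quasi-minimal in $B_4$, with $0\in\partial E$ and $T(u)\le M_0$. If $E$ is $\e_0$-flat in $B_1$, then in $B_{\rho_0}$ it is the epigraph of a function with universally bounded $C^{1,\alpha}$ norm.
\end{proposition}

\begin{proof}
Let $z\in\partial E\cap B_{1/2}$ and $\e_0\le\rho\le\delta$. Then $E$ is $(2\e_0/\rho)$-flat in $B_\rho(z)$. Lemma \ref{BAR}, applied with $g=0$ to $(u_{z,1/2},E_{z,1/2})$, gives $T(u_{z,\rho})\le CM_0\rho^{\sigma/2}$. We fix $\rho$ so that this is at most $\delta$, and we require $\e_0\le\tau\rho/2$. Iterating Lemma \ref{STEP}, we obtain $T(u_{z,r})\le C(r/\rho)^{\sigma/4}$ for $r\le\rho$. By \eqref{AM},
$$\Per_\sigma(E,B_r(z))\le\Per_\sigma(F,B_r(z))+C(r/\rho)^{\sigma/2}r^{n-\sigma}\qquad\text{if }E\Delta F\Subset B_r(z).$$
Theorem \ref{FL} therefore applies to $E_{0,2\rho_0}$, if $\rho_0\ll\rho$ and $\e_0\le\tau\rho_0$.
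\end{proof}

\subsection{Blow-up limits}

Let $\mu\in[\lambda,\Lambda]$. By a \emph{global minimizer} we mean a pair $(u,E)$, with $\partial E\ne\varnothing$, that is minimal in every ball for $\Phi(t)=\mu t$ and satisfies
$$[u]_{C^\beta(\R^n)}<+\infty\ \text{ if }\beta>0,\qquad u\equiv0\ \text{ if }\beta\le0.$$

\begin{lemma}\label{COMP}
Let $(u_k,E_k)$ be quasi-minimal in $B_{R_k}$, with constants $\lambda_k,\Lambda_k\in[\lambda,\Lambda]$. Suppose that $R_k\to+\infty$, that $\lambda_k,\Lambda_k\to\mu$, that $0\in\partial E_k$, and that $T(u_k;0,R_k)\le MR_k^\beta$ for some $M$.

Then, along a subsequence, $u_k\to u_0$ locally uniformly, $E_k\to E_0$ in $L^1_{\rm loc}$ and $\partial E_k\to\partial E_0$ locally in the Hausdorff sense, where $(u_0,E_0)$ is a global minimizer. If $z_k\in\Sigma(E_k)$ and $z_k\to z$, then $z\in\Sigma(E_0)$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{T1} at scale $R_k$. If $\beta>0$, the seminorms $[u_k]_{C^\beta(B_{R_k/2})}$ are bounded. If $\beta\le0$, then $|u_k(x)|\le CMR_k^{\beta-\gamma}|x|^\gamma\to0$. Together with \eqref{DE}, \eqref{GR} and \eqref{PB}, this gives the stated convergences. Also, \eqref{GR} gives $\int_{B_R^c}|u_k|K\le CR^{\beta-2s}$ for $R\le R_k/16$, so $T(u_k-u_0)\to0$.

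We check that $u_k\to u_0$ in $H^s_{\rm loc}$. Let $\eta,\tilde\eta$ be nonnegative cutoff functions, with $\tilde\eta=1$ on the support of $\eta$. If $\varphi\in H^s\cap L^\infty$ is supported in $\operatorname{supp}\eta$, subharmonicity gives
$$|\langle u_k^\pm,\varphi\rangle|\le\|\varphi\|_\infty\,|\langle u_k^\pm,\tilde\eta\rangle|\le C\|\varphi\|_\infty.$$
Using this in \eqref{A2} with $f=u_k-u_j$, we see that $\eta u_k$ is a Cauchy sequence in $H^s$.

Now let $(v,F)$ be a competitor for $(u_0,E_0)$ in $B_R$. For $\rho\in(R,R+1)$, put $F_k:=(F\cap B_\rho)\cup(E_k\setminus B_\rho)$. For a.e.\ $\rho$, along a subsequence,
\begin{equation}\label{CP}
\limsup_{k\to\infty}\big[\Per_\sigma(F_k)-\Per_\sigma(E_k)\big]\le\Per_\sigma(F)-\Per_\sigma(E_0),
\end{equation}
all perimeters being taken in $B_{R+3}$. This follows from $L^1_{\rm loc}$ convergence and lower semicontinuity; see the proofs of \cite[Theorem 3.3]{CRS} and \cite[Theorem 21.14]{Mag}.

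Let $S_\e(t):=(t-\e)^+-(t+\e)^-$. Take $\eta\in C_c^\infty(B_{R+2})$ with $0\le\eta\le1$ and $\eta=1$ in $B_{R+1}$, and define
$$v_k:=\eta\,S_\e(v)+(1-\eta)u_k.$$
For large $k$ we have $|u_k-u_0|<\e$ in $B_{R+2}$. So, in $B_{R+2}\setminus B_R$, the function $S_\e(v)=S_\e(u_0)$ has the sign of $u_k$ wherever it is nonzero. Hence $(v_k,F_k)$ is a competitor for $(u_k,E_k)$. If we let $k\to\infty$ and then $\e\to0$, the functions $v_k-u_k$ converge to $v-u_0$ in $H^s$. Thus
$$\D(v_k)-\D(u_k)=2\langle u_k,v_k-u_k\rangle+\langle v_k-u_k,v_k-u_k\rangle\longrightarrow\D(v)-\D(u_0).$$
With \eqref{Q} and \eqref{CP}, this proves the minimality of $(u_0,E_0)$.

Finally, if $z\in\partial E_0\setminus\Sigma(E_0)$, then $E_0$ is $(\e_0/4)$-flat in some ball $B_{2r}(z)$. So $E_k$ is $\e_0$-flat in $B_r(z_k)$ for large $k$. By \eqref{M0} and Proposition \ref{EPS}, $z_k\notin\Sigma(E_k)$.
\end{proof}

Let now $(u,E)$ be minimal in $\Omega$, let $z\in\partial E\cap\Omega$, and put $\mu:=\Phi'(\Per_\sigma(E,\Omega))$. We observe that $(u,E)$ is quasi-minimal in $B_r(z)$ with constants that tend to $\mu$ as $r\to0$. Indeed, fix $\e>0$, and let $r$ be so small that $\Per_\sigma(E,B_r(z))\le\e$ and $\D(u,B_r(z))\le\lambda\e$. Then $t\ge-\e$ in \eqref{Q}. If $t\le\e$, we use the continuity of $\Phi'$. If $t>\e$, the left-hand side of \eqref{Q} is at most $\lambda t$.

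By \eqref{M0}, Lemma \ref{COMP} therefore applies to $(u_{z,r_k},E_{z,r_k})$ for any sequence $r_k\to0$, with $R_k:=r_k^{-1/2}$. We call the limits \emph{blow-ups} at $z$. They are global minimizers.

\subsection{Global minimizers for the fractional perimeter}

Let $\sigma<1$ and $\beta>0$. After dividing $u$ by $\sqrt\mu$, a global minimizer is a minimizing pair in the sense of \cite{DSV}. That paper introduces a scale invariant Weiss energy, built from the extensions of $u$ and $\chi_E-\chi_{E^c}$ to $\R^{n+1}_+$. This energy is nondecreasing in the radius, and is constant only if $u$ is $\beta$-homogeneous and $E$ is a cone \cite[Theorem 2.1]{DSV}. It passes to the limit when $u$ and its extension converge locally uniformly and the other extension converges in weighted $L^2_{\rm loc}$ \cite[Theorem 1.2]{DSV}. These convergences hold along blow-up sequences of a global minimizer, by Lemma \ref{COMP} and the $C^\beta$ bound. Hence, as in \cite[Theorem 1.3]{DSV},
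\begin{equation}\label{CONE}
\text{every blow-up of a global minimizer is a cone.}
\end{equation}
The next lemma uses the translation argument of \cite{SV,CiSV}.

\begin{lemma}\label{CYL}
Let $\sigma<1$, and let $(u,E)$ be a global minimizer with $E=E'\times\R^{n-2}$. Then $E$ is a halfspace.
\end{lemma}

\begin{proof}
We may assume that $0\in\partial E$. Let $\mathcal F:=\D(\cdot,B_{3R})+\mu\Per_\sigma(\cdot,B_{3R})$. By \eqref{CUT}, \eqref{PB} and the bound $|u(x)|\le C|x|^\beta$, we have $\mathcal F(u,E)\le CR^{n-\sigma}$.

Take $e\in\R^2\times\{0\}$ with $|e|\le1$, and $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ in $B_1$. For large $R$, let
$$\Psi_\pm(x):=x\pm\zeta(x/R)e,\qquad u_\pm:=u\circ\Psi_\pm^{-1},\qquad E_\pm:=\Psi_\pm(E).$$
The change of variables multiplies each of the two kernels by a factor $1\pm a(x,y)+O(R^{-2})$, where $a$ does not depend on the sign. Hence
$$\mathcal F(u_+,E_+)+\mathcal F(u_-,E_-)-2\mathcal F(u,E)\le CR^{n-2-\sigma}.$$
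By minimality, $\mathcal F(u_+,E_+)-\mathcal F(u,E)\le CR^{n-2-\sigma}$.

The pairs $(\max\{u,u_+\},E\cup E_+)$ and $(\min\{u,u_+\},E\cap E_+)$ are competitors. The sum of their energies is at most
$$\mathcal F(u,E)+\mathcal F(u_+,E_+)-2\mu L(E\setminus E_+,E_+\setminus E).$$
Thus $L(E\setminus E_+,E_+\setminus E)\le CR^{n-2-\sigma}$. In $B_{R-1}$ we have $E_+=E+e$. If both $E'\setminus(E'+e)$ and $(E'+e)\setminus E'$ had positive measure, the interaction would be at least $cR^{n-2}$, which is impossible for large $R$.

So $E'$ and $E'+e$ are nested whenever $|e|\le1$. Then every directional derivative of a mollification of $\chi_{E'}$ has constant sign, and the gradient takes values in a single ray. In the limit, $\chi_{E'}$ is a monotone function of one variable.
\end{proof}

\subsection{Global minimizers for the classical perimeter}

\begin{proposition}\label{LIO}
If $\sigma=1$, every global minimizer has $u\equiv0$.
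\end{proposition}

\begin{proof}
We may assume that $\beta=s-\frac12>0$ and $0\in\partial E$. Let $a:=1-2s$ and $L_a:=|y|^{-a}\operatorname{div}(|y|^a\nabla\,\cdot)$. Let $U(x,y)$ be the extension of $u$ from \cite{CS}, reflected evenly in $y$. Then $[U]_{C^\beta(\R^{n+1})}<+\infty$. By \eqref{VI}, $u$ is $s$-harmonic in $\{u\ne0\}$, so $L_aU=0$ in $\{U\ne0\}$. Hence $L_aU^\pm\ge0$ and $L_a(U^\pm)^2\ge2|\nabla U^\pm|^2$ weakly in $\R^{n+1}$.

We first show that $u$ has a sign, by a rough version of the Gaussian monotonicity formula of \cite{Caf}. Let $m_t$ be the probability measure with density proportional to $|y|^ae^{-(|x|^2+y^2)/(4t)}$; it is given by the heat kernel of $L_a$. Set
$$J_\pm(t):=\int(U^\pm)^2\,dm_t,\qquad p_\pm(t):=m_t(\{U^\pm>0\}).$$
Since $U$ has polynomial growth, $J_\pm'\ge2\int|\nabla U^\pm|^2dm_t$. Functions $f$ that are even in $y$ satisfy $\operatorname{Var}_{m_t}f\le2t\int|\nabla f|^2dm_t$. This is the product of the Poincar\'e inequalities for the Gaussian measure in $x$ and for the Gamma distribution of $y^2/(4t)$. By the Cauchy--Schwarz inequality,
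$$tJ_\pm'\ge\operatorname{Var}_{m_t}U^\pm\ge(1-p_\pm)J_\pm.$$
Suppose that neither $U^+$ nor $U^-$ vanishes identically. Since $p_++p_-\le1$, we get $t(\log J_+J_-)'\ge1$, so $J_+J_-\ge ct$ for $t\ge1$. But $J_+J_-\le Ct^{2\beta}$ and $2\beta<1$, a contradiction. By symmetry, we may thus assume that $u\ge0$.

Now $(u,F)$ is a competitor for every compact perturbation $F\supseteq E$. So $E$ minimizes the perimeter among its supersets. For such a set, $d:=\dist(\cdot,E^c)$ is superharmonic in $E$; see \cite{CC} and \cite[Section 5]{DPV}, where the argument is local. Considering $((d-\kappa)^+)^2$ and letting $\kappa\searrow0$, we get $\Delta(d^2)\le2$ in $\R^n$.

As in \cite{FMT}, we use a barrier depending only on $d$ and $y$. Let $q:=d^2+y^2$ and $W:=q^\beta$. Then $|\nabla q|^2=4q$ a.e.\ and $L_aq\le4+2a$. Since $a=-2\beta$,
$$L_aW=\beta q^{\beta-1}\big(L_aq+4(\beta-1)\big)\le0\qquad\text{in }\{q>0\}.$$
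On the other hand, $U$ vanishes on $E^c\times\{0\}$, so $U\le Cq^{\beta/2}=C\sqrt W$. For $\e>0$, the function $V:=(U-\e W-\e)^+$ therefore vanishes where $q$ is small and where $q$ is large. It is a bounded subsolution in $\R^{n+1}$, supported in a slab $\{|y|\le Y\}$.

For $\kappa>0$, the function $\kappa\big(|x|^2+\frac n{1+a}(Y^2-y^2)\big)$ is annihilated by $L_a$. It lies above $V$ on the boundary of the cylinder $\{|x|<R,\ |y|<Y\}$ for all large $R$, hence also inside. Letting $\kappa\to0$ gives $V\equiv0$. Letting $\e\to0$ gives $U\equiv0$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{T2}}

Near a point of $(\partial E\cap\Omega)\setminus\Sigma$, Lemma \ref{BAR} with $\e=0$ gives $T(u;z,r)\le Cr^s$, uniformly in $z\in\partial E$. Lemmas \ref{HOL} and \ref{SUB} then give $u\in C^s_{\rm loc}(\Omega\setminus\Sigma)$. The last claim in (ii) is Proposition \ref{LIO}, applied to the blow-ups.

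For the size of $\Sigma$ we follow Federer's reduction \cite[Chapter 28]{Mag}. By Lemma \ref{COMP}, every blow-up at a singular point is singular at the origin. Suppose that $\mathcal H^d(\Sigma)>0$ for some $d>0$. Then $\mathcal H^d$-a.e.\ $z\in\Sigma$ is a point of positive upper density for the Hausdorff content $\mathcal H^d_\infty$. By the last claim of Lemma \ref{COMP}, some blow-up at such a point has $\mathcal H^d(\Sigma(E_0))>0$.

If $\sigma=1$ or $\beta\le0$, every blow-up has $u_0\equiv0$, so $E_0$ minimizes $\Per_\sigma$. The claims then follow from the same statements for minimizers of the perimeter; see \cite[Theorem 28.1]{Mag} for $\sigma=1$ and \cite{CRS,SV} for $\sigma<1$.

Let $\sigma<1$ and $\beta>0$. If $n=2$, Lemma \ref{CYL} shows that no blow-up is singular, so $\Sigma=\varnothing$. Let $n\ge3$, and suppose that $\mathcal H^d(\Sigma)>0$ for some $d>n-3$. By \eqref{CONE}, two blow-ups produce a global minimizer whose set is a cone with the same property.

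Suppose that this cone is invariant under translations by a subspace $Z$ with $\dim Z\le n-3$. Since $\mathcal H^d(Z)=0$, we can blow up at a density point $z\notin Z$. The new cone still has a singular set of positive $\mathcal H^d$ measure, and is invariant under $Z\oplus\R z$. After finitely many steps we reach $\dim Z=n-2$, which contradicts Lemma \ref{CYL}.

\section{Proof of Theorem \ref{T3}}\label{S5}

\subsection{The estimate in low dimension}

Assume the hypotheses of (i). We claim that, if $(u,E)$ is minimal in $B_4$, $0\in\partial E$ and $T(u)\le M_1$, then
\begin{equation}\label{LIN}
T(u;0,r)\le Cr^s\,T(u)\qquad\text{for }r\le1.
\end{equation}
By Proposition \ref{EPS} and Lemma \ref{BAR}, it is enough to find a radius $\rho\le1$, universally bounded from below, such that $T(u_{0,\rho})\le M_0$ and $E$ is $\e_0$-flat in $B_\rho$.

If this were impossible, there would be pairs $(u_k,E_k)$ as above with no such radius in $[k^{-2},1]$. Lemma \ref{COMP} applies to their rescalings by the factor $1/k$, with $R_k=k$. The limit has no singular points, by Theorem \ref{T2}. So, for some fixed $r>0$ and arbitrarily large $k$, the set $E_k$ is $\e_0$-flat in $B_{r/k}$. By \eqref{M0}, the radius $\rho=r/k$ has both properties. This contradiction proves \eqref{LIN}.

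Now let $(u,E)$ be minimal in $B_1$ and let $z\in\partial E\cap B_{3/4}$. We apply Proposition \ref{DEC} at the radii $\theta^k/16$, until the first one, $r_*$, for which $T(u_{z,r_*})<M_1$. This gives $T(u;z,r)\le Cr^sT(u)$ for $r_*\le r\le1/16$. Estimate \eqref{LIN}, applied to $u_{z,r_*}$, extends this bound to $r\le r_*$. Lemma \ref{HOL} completes the proof of (i).

\subsection{The counterexample}\label{S52}

The idea is that, for small $s$, the vanishing order of an $s$-harmonic function at the vertex of a cone is governed by the volume of the cone. An area-minimizing cone need not bisect the sphere. Let
$$\mathcal C:=\big\{(\xi,\xi')\in\R^3\times\R^5:\ 2|\xi|^2>|\xi'|^2\big\}\times\R^{n-8}.$$
This set minimizes the perimeter in $\R^n$ \cite{Sim}. The fraction of $\mathbb S:=\partial B_1$ that it occupies is
$$\frac{16}\pi\int_{1/3}^1t^{1/2}(1-t)^{3/2}\,dt=1-\frac2\pi\arcsin\frac1{\sqrt3}-\frac{14\sqrt2}{81\pi}=0.53\ldots$$
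So we can fix a connected open cone $\mathcal C'$, with smooth cross-section $\mathcal C'\cap\mathbb S\Subset\mathcal C$, and a smooth region $\mathbb S'\Subset\mathcal C'\cap\mathbb S$ such that $\vartheta:=|\mathbb S'|/|\mathbb S|>1/2$.

By \cite{BB}, there is a continuous function $w$, homogeneous of some degree $p\in(0,2s)$, which is positive and $s$-harmonic in $\mathcal C'$ and vanishes outside $\mathcal C'$.

\begin{lemma}\label{EXP}
If $s$ is small enough, then $p<s$.
\end{lemma}

\begin{proof}
Let $s\le1/4$, and suppose that $p\ge s$. For $\omega\in\mathbb S'$, the equation $\LL w(\omega)=0$ reads
$$A\,w(\omega)+\int_{\mathbb S}\big(w(\omega)-w(\omega')\big)J(\omega,\omega')\,d\omega'=0,$$
where
$$A:=\int_{\R^n}(1-|y|^p)K(\omega-y)\,dy,\qquad J(\omega,\omega'):=\int_0^\infty r^{n-1+p}K(\omega-r\omega')\,dr.$$
The number $A$ does not depend on $\omega$, and $J$ is symmetric. We divide by $w(\omega)$ and integrate over $\mathbb S'$. The contribution of $\mathbb S'\times\mathbb S'$ is nonpositive, by symmetry and the inequality $t+1/t\ge2$. Hence
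$$0\le A|\mathbb S'|+\int_{\mathbb S'}\int_{\mathbb S\setminus\mathbb S'}J.$$
Splitting the radial integrals at $r=2$, we find, uniformly in $s$ and $p$,
$$A\le|\mathbb S|\Big(\frac1{2s}-\frac1{2s-p}\Big)+C,\qquad J(\omega,\omega')\le\frac1{2s-p}+C|\omega-\omega'|^{\frac12-n}.$$
The last term is integrable on $\mathbb S'\times(\mathbb S\setminus\mathbb S')$. Therefore
$$0\le\frac1{2s}-\frac{\vartheta}{2s-p}+C\le\frac{1-2\vartheta}{2s}+C,$$
which is false for small $s$.
\end{proof}

We now prove (ii), for $s\le1/4$ as in Lemma \ref{EXP}. Fix a ball $B\subset\mathcal C\setminus B_2$. By the direct method, there is a pair $(u_\e,E_\e)$ that minimizes $\D(\cdot,B_1)+\Per(\cdot,B_2)$ among admissible pairs equal to $(\e\chi_B,\mathcal C)$ outside $B_1$. It is minimal in $B_1$, and $0\le u_\e\le\e$ by truncation. Comparison with $(\e\chi_B,\mathcal C)$ gives
$$\Per(E_\e,B_2)\le\Per(\mathcal C,B_2)+C\e^2.$$
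So every $L^1$ limit $F$ of $E_\e$ is an entire perimeter minimizer that equals $\mathcal C$ outside $B_1$. The regular part of $\partial F$ is analytic and connected \cite{BG}, hence contained in the quadric $\partial\mathcal C$. It follows that $F=\mathcal C$. By \eqref{DE}, $\partial E_\e\to\partial\mathcal C$ locally in $B_1$, in the Hausdorff sense.

Suppose that $\e^{-1}\|u_\e\|_{C^s(B_{1/2})}$ stays bounded along a sequence $\e\to0$. By \eqref{H1}, a subsequence of $u_\e/\e$ converges locally uniformly in $B_1$ to a function $v\ge0$, with $v=\chi_B$ outside $B_1$. Each $u_\e$ is $s$-harmonic in $E_\e\cap B_1$, by \eqref{VI} and Lemma \ref{SUB}. So $v$ is $s$-harmonic in $\mathcal C\cap B_1$ and vanishes in $B_1\setminus\mathcal C$. In particular $v(0)=0$, and
\begin{equation}\label{LAST}
v(x)\le C|x|^s\qquad\text{in }B_{1/2}.
\end{equation}

Take $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near the origin. For $x\in\mathcal C'\cap B_1$, using that $2s<1$,
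$$\LL(v\chi_{B_1})(x)=2\int_BK(x-y)\,dy\ge c,$$
$$\LL(\zeta w)(x)=2\int w(y)\big(\zeta(x)-\zeta(y)\big)K(x-y)\,dy\le C.$$
If $\kappa<c/C$, the function $\kappa\zeta w-v\chi_{B_1}$ cannot have a positive maximum. Indeed, such a maximum would be attained in $\mathcal C'\cap\operatorname{supp}\zeta$, where $\LL$ of this function is negative. Hence $v\ge\kappa w$ near the origin. Since $p<s$, this contradicts \eqref{LAST}, and the proof of Theorem \ref{T3} is complete.

\end{document}
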